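\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{expl}{Example}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ZLOC}{\mathbb Z_{(3)}}

\begin{document}

\title{A short computation of the Adams-Novikov $E_2$-term
for Behrens' spectrum $Q(2)$ at the prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Larson's description of the Adams-Novikov
$E_2$-term for Behrens' spectrum $Q(2)$ at the prime 3. In each internal
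degree, the complex computing this $E_2$-term is, up to an acyclic piece,
the cone of multiplication by a scalar, and only one triangular map
remains to be computed. The argument also determines the two torsion
modules that Larson left open, and it corrects his statement in certain
bidegrees on the 1-line and the 2-line.
\end{abstract}

\section{Introduction}\label{Intro}

Chromatic homotopy theory assembles the stable homotopy groups of spheres
from those of the $K(n)$-local spheres, where $K(n)$ denotes Morava
$K$-theory. For $n=2$ at the prime 3, Goerss, Henn, Mahowald, and Rezk
\cite{GHMR} resolved the $K(2)$-local sphere by a finite tower. Behrens
\cite{Beh:Mod} gave this tower a modular interpretation. From topological
modular forms and degree 2 isogenies he built a ring spectrum $Q(2)$, and
he showed that there is a cofiber sequence
\[
DL_{K(2)}Q(2)\to L_{K(2)}S\to L_{K(2)}Q(2),
\]
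with $D$ the $K(2)$-local dual. He also wrote the Adams-Novikov spectral
sequence for $Q(2)$ in the form
\[
E_2^{s,t}Q(2)=H^{s,t}(\Tot C^{*,*})\Rightarrow\pi_{2t-s}Q(2),
\]
where $C^{*,*}$ is an explicit double complex attached to an elliptic curve
Hopf algebroid $(B,\Gamma)$. Both are recalled in Section \ref{ANSS}.

Larson (\cite{Larson:ANSS}, Theorem 1.1) described this $E_2$-term in terms
of the known groups $\Ext^{s,t}:=\Ext^{s,t}_\Gamma(B,B)$ and two
undetermined torsion modules $U^{1,*}$ and $U^{2,*}$. In this paper we give
a simpler computation, which leaves nothing undetermined. Write $\nu_3$
for the 3-adic valuation, and for even $t$ put
\[
A_t:=\ZLOC/(3t)=
\begin{cases}
\ZLOC,&t=0,\\
\Z/(3^{\nu_3(t)+1}),&t\neq0.
\end{cases}
\]

\begin{thm}\label{main}
The groups $E_2^{s,t}Q(2)$ vanish for odd $t$. For even $t$,
\begin{align*}
E_2^{0,t}Q(2)&\cong\begin{cases}\ZLOC,&t=0,\\0,&t\neq0,\end{cases}\\
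E_2^{1,t}Q(2)&\cong\begin{cases}
\bigoplus_{n\in\N}\ZLOC,&t=0,\\
A_t,&t>0,\\
0,&t<0,
\end{cases}\\
E_2^{2,t}Q(2)&\cong\Ext^{2,t}\oplus\Ext^{1,t}\oplus\bigoplus_{n\in\N}A_t,
\end{align*}
and $E_2^{s,t}Q(2)\cong\Ext^{s,t}\oplus\Ext^{s-1,t}$ for $s\geq3$.
\end{thm}

The exponent $\nu_3(t)+1$ equals $\nu_3(3m)$ for $t=4m$ and $\nu_3(6m+3)$
for $t=4m+2$. Thus Theorem \ref{main} gives Larson's formulas, including
those for $m\equiv13\bmod27$ in which $U^{1,t}$ and $U^{2,t}$ occur, with
the following exceptions.

\begin{rmk}\label{corrections}
As printed, Theorem 1.1 of \cite{Larson:ANSS} is false in two respects.
\begin{enumerate}[(a)]
\item It gives $E_2^{1,2}Q(2)=0$ and $E_2^{1,4}Q(2)=\Z/(3)\oplus\Z/(3)$.
Each of these groups is $\Z/(3)$.
\item It omits the summand $\bigoplus_{n\in\N}A_t$ of $E_2^{2,t}Q(2)$ when
$t=2$ and when $4$ divides $t$.
\end{enumerate}
Both corrections are supported by the body of that paper, as we explain
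in Section \ref{compare}. In every other bidegree we prove the statement
as printed.
\end{rmk}

Larson's proof runs the spectral sequence of the double complex, filters
its bottom row, expands two connecting homomorphisms as sums of binomial
coefficients, and then computes a $d_2$-differential. The same method, and
a similar ambiguity, appear in his later work \cite{Larson:BKSS} on the
Bousfield-Kan spectral sequence. We replace these steps by two
observations. First, $\Tot C^{*,*}$ is quasi-isomorphic in degree $t$ to the
shifted cone of multiplication by $3t$ on a smaller complex, so the whole
computation can be done with coefficients in $A_t$. Second, the invariants
of $(B,\Gamma)$ with these coefficients have a basis on which the one
remaining map is visibly triangular. We construct this basis directly.
Apart from Behrens' double complex, the classical invariants $c_6$ and
$\Delta$, and standard homological algebra, we use only that $\Ext^{s,*}$ is
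killed by 3 for $s>0$ and that $\Ext^{1,0}=0$. No result of
\cite{Larson:ANSS} is used in the proof.

Several ideas come from earlier work. The monomial basis of $B$, the
eigenspaces of the dual isogeny, and the use of leading terms are taken from
\cite{Larson:ANSS}, which credits its approach to Behrens' computation of
$\pi_*Q(2)\otimes\mathbb Q$. Leading terms are also used by Behrens and
Ormsby \cite{Behrens:Ormsby}. Our first observation is an algebraic analog
of the way the resolution in \cite{GHMR} is obtained from a shorter one for
the norm one subgroup of the Morava stabilizer group. The second rests on
the classical fact that the two cusps of $X_0(2)$ have widths 1 and 2, in
the spirit of the $q$-expansion arguments of \cite{Beh:Cong}. Modulo 3, our
basis is the one given by Deligne's description of modular forms in
characteristic 3 \cite{Del:Ell}.

Section \ref{outline} states two propositions and deduces Theorem
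\ref{main} from them. They are proved in Sections \ref{ANSS} and
\ref{heart}. Section \ref{compare} identifies $U^{1,*}$ and $U^{2,*}$ and
returns to Remark \ref{corrections}.

\section{Statement of main results}\label{outline}

The double complex is concentrated in even internal degrees, so from now on
we fix $t=2k$ and write $A=A_t=\ZLOC/(3k)$. Let $(C,d)$ be the degree $t$
part of the cobar complex of $(B,\Gamma)$. It is a complex of free
$\ZLOC$-modules, with $C^0=B_t$, $C^1=\Gamma_t$, and $H^sC=\Ext^{s,t}$.

In Subsection \ref{algebra} we define a direct summand $B^-$ of $B_t$, with
projection $p:B_t\to B^-$. Let $(K,\partial)$ be the cochain complex
\[
B_t\xrightarrow{(d,-p)}\Gamma_t\oplus B^-\xrightarrow{d\oplus0}C^2
\xrightarrow{d}C^3\xrightarrow{d}\cdots,
\]
with $B_t$ in degree 0. The first proposition replaces the double complex
by $K$.

\begin{prop}\label{reduction}
For all $s$,
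\[
E_2^{s,t}Q(2)\cong\begin{cases}
H^{s-1}(K\otimes A),&t\neq0,\\
H^sK\oplus H^{s-1}K,&t=0.
\end{cases}
\]
\end{prop}

The second concerns the module of invariants
$I:=H^0(C\otimes A)\subset B_t\otimes A$ and the map
$\bar p:I\to B^-\otimes A$ induced by $p$.

\begin{prop}\label{pmap}
The kernel of $\bar p$ is free of rank one over $A$ if $t\geq0$, and is zero
if $t<0$. The cokernel of $\bar p$ is a free $A$-module of countably infinite
rank.
\end{prop}

Finally, we recall the cohomology of $(B,\Gamma)$ in positive filtration.
This is the $E_2$-term for $TMF$, computed in Section 5 of \cite{Bauer}
(where one must invert $\Delta$ and halve the internal degrees). In
filtrations $s>0$ it agrees with
$\mathbb F_3[\alpha,\beta,\Delta^{\pm1}]/(\alpha^2)$, where
$\alpha\in\Ext^{1,2}$, $\beta\in\Ext^{2,6}$, and $\Delta\in\Ext^{0,12}$. We
need only that
\begin{equation}\label{ext}
3\cdot\Ext^{s,*}=0\quad(s>0),\qquad\Ext^{1,0}=0.
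\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $K\otimes A$ maps onto $C\otimes A$, with kernel $B^-\otimes A$
in degree 1. The long exact sequence gives $H^0(K\otimes A)=\ker\bar p$,
isomorphisms $H^s(K\otimes A)\cong H^s(C\otimes A)$ for $s\geq2$, and a short
exact sequence of $A$-modules
\begin{equation}\label{hone}
0\to\coker\bar p\to H^1(K\otimes A)\to H^1(C\otimes A)\to0.
\end{equation}

Suppose $t\neq0$. Free modules over $A=\Z/(3^{\nu_3(t)+1})$ are injective,
so \eqref{hone} splits by Proposition \ref{pmap}. For $s\geq1$, the
universal coefficient theorem and \eqref{ext} give
\[
H^s(C\otimes A)\cong(\Ext^{s,t}\otimes A)\oplus\Tor(\Ext^{s+1,t},A)
\cong\Ext^{s,t}\oplus\Ext^{s+1,t}.
\]
Propositions \ref{reduction} and \ref{pmap} now give the stated groups.

If $t=0$, then $A=\ZLOC$ and $H^1C=0$. Hence $H^0K\cong\ZLOC$,
$H^1K\cong\bigoplus_{n\in\N}\ZLOC$, and $H^sK\cong\Ext^{s,0}$ for $s\geq2$.
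Proposition \ref{reduction} finishes the proof.
\end{proof}

\section{Reduction of the double complex}\label{ANSS}

In this section we recall $C^{*,*}$, define $p$, and prove Proposition
\ref{reduction}.

\subsection{Setup of the double complex}\label{setup}

The material in this subsection is from Sections 1.4 and 1.5 of
\cite{Beh:Mod}. The Hopf algebroid is
\[
B=\ZLOC[q_2,q_4,\Delta^{-1}],\qquad\Gamma=B[r]/(r^3+q_2r^2+q_4r),
\]
where $\Delta=16q_4^2(q_2^2-4q_4)$ and $q_2,q_4,r$ have degrees $2,4,2$. The
left unit $\eta_L$ is the inclusion, and the right unit is given by
\begin{equation}\label{rightunit}
\eta_R(q_2)=q_2+3r,\qquad\eta_R(q_4)=q_4+2q_2r+3r^2.
\end{equation}
On $C^0$ the cobar differential is $\eta_R-\eta_L$. The dual isogeny induces
the ring map
\[
\psi_d:B\to B,\qquad q_2\mapsto-2q_2,\quad q_4\mapsto q_2^2-4q_4,
\]
and the isogeny $[2]$ induces multiplication by $2^t$ on $C$.

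Regard $B_t$ as a complex concentrated in degree 0, and let $\phi:C\to B_t$
be the projection onto $C^0$. Let $\overline C$ be $C$ with differential
$-d$. In internal degree $t$, the double complex $C^{*,*}$ has the three
columns
\[
C\xrightarrow{\Phi}\overline C\oplus B_t\xrightarrow{\Psi}B_t,
\]
where
\begin{equation}\label{PhiPsi}
\Phi(c)=\bigl((2^t-1)c,\ (\psi_d-1)\phi(c)\bigr),\qquad
\Psi(c,b)=(\psi_d+1)b-\phi(c).
\end{equation}
The total differential is the sum of the horizontal and vertical ones.

\subsection{Algebraic properties of $B$}\label{algebra}

Put $x=4q_4$ and $y=q_2^2-4q_4$. Then $q_2^2=x+y$ and $\Delta=x^2y$, so $B$
is free over $\ZLOC[x^{\pm1},y^{\pm1}]$ on $1$ and $q_2$. Write
$k=2m+\epsilon$ with $\epsilon\in\{0,1\}$. A basis of $B_t$ is
\[
z_i:=q_2^\epsilon x^iy^{m-i},\qquad i\in\Z.
\]
Let $w$ be the involution of $B$ that fixes $q_2$ and exchanges $x$ and $y$,
so that $wz_i=z_{m-i}$. Since $\psi_d(x)=4y$ and $\psi_d(y)=4x$, we have
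\begin{equation}\label{lambda}
\psi_d=\lambda w\ \text{ on }B_t,\qquad\text{where }\lambda:=(-2)^k.
\end{equation}

\begin{defn}
Let $B_t=B^+\oplus B^-$ be the decomposition into the $(\pm1)$-eigenspaces
of $w$, and let $p=(1-w)/2$ be the projection onto $B^-$. The elements
$e_i:=p(z_i)$ with $i<m/2$ form a basis of $B^-$.
\end{defn}

We will twice use the congruence
\begin{equation}\label{binomial}
(a+3b)^n\equiv a^n+3na^{n-1}b\pmod{9n}\qquad(n\geq1),
\end{equation}
valid in any commutative $\ZLOC$-algebra. It holds because
$\binom ni3^i=9n\binom{n-1}{i-1}3^{i-2}/i$, and $3^{i-2}/i\in\ZLOC$ for
$i\geq2$. Taking $a=1$, $b=-1$, and $n=|k|$ when $k\neq0$, we see that
$\lambda-1$ is a unit multiple of $3k$. Thus, for every $k$,
\begin{equation}\label{units}
A=\ZLOC/(\lambda-1)\qquad\text{and}\qquad\lambda+1\in\ZLOC^\times.
\end{equation}

\subsection{Proof of Proposition \ref{reduction}}

The copies of $B^+$ in the second and third columns form a subcomplex, on
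which $\Psi$ is multiplication by the unit $\lambda+1$. It is acyclic, so we
may pass to the quotient $C\to\overline C\oplus B^-\to B^-$. Write $pc$ for
$p\phi(c)$. Since $2^t=\lambda^2$ and $\psi_d=-\lambda$ on $B^-$, the
formulas \eqref{PhiPsi} become
\[
\Phi(c)=(\lambda+1)\bigl((\lambda-1)c,\,-pc\bigr),\qquad
\Psi(c,b)=-\bigl((\lambda-1)b+pc\bigr).
\]
Rescaling the first and third columns removes the unit factors $\lambda+1$
and $-1$. Now group $C$ with the first copy of $B^-$, and $\overline C$ with
the second. The total complex becomes
\[
T^n=K^n\oplus K^{n-1},\qquad
(u,v)\mapsto\bigl(\partial u,\ (\lambda-1)u-\partial v\bigr).
\]

If $t=0$, then $\lambda=1$ and $T$ is the direct sum of $K$ and its shift.
If $t\neq0$, then $(u,v)\mapsto v\bmod(\lambda-1)$ maps $T$ onto the shift of
$K\otimes A$, by \eqref{units}. As $K$ is torsion free, the kernel is the
shifted cone of the isomorphism $\lambda-1:K\to(\lambda-1)K$, and is
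therefore acyclic. \qed

\section{Computation of the map $\bar p$}\label{heart}

In this section we find a basis for $I$ and use it to prove Proposition
\ref{pmap}. We say that a nonzero $f\in B_t\otimes A$ \emph{runs from $z_a$
to $z_b$} if $f=\sum_{i=a}^b\gamma_iz_i$ with $\gamma_a\neq0$ and
$\gamma_b\neq0$.

\subsection{A basis for the invariants}

\begin{lem}\label{ends}
Every nonzero $f\in I$ runs from $z_{2\ell}$ to $z_{m-\ell}$ for some integer
$\ell\leq m/3$.
\end{lem}

\begin{proof}
The assignment $q_2\mapsto1+u$, $q_4\mapsto u$, $r\mapsto-1$ sends
$r^3+q_2r^2+q_4r$ to zero and $\Delta$ to $16u^2(1-u)^2$. It therefore
defines a map $\theta:\Gamma\otimes A\to A((u))$ to the ring of Laurent
series. By \eqref{rightunit},
\begin{align*}
\theta\eta_L:(q_2,x,y)&\mapsto\bigl(1+u,\ 4u,\ (1-u)^2\bigr),\\
\theta\eta_R:(q_2,x,y)&\mapsto\bigl(u-2,\ 4(1-u),\ u^2\bigr).
\end{align*}
Up to units of $A[[u]]$, then, $\theta\eta_L(z_i)$ is $u^i$ and
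$\theta\eta_R(z_i)$ is $u^{2(m-i)}$. If $f$ runs from $z_a$ to $z_{m-\ell}$,
it follows that $\theta\eta_L(f)$ has order $a$ in $u$ and that
$\theta\eta_R(f)$ has order $2\ell$. The two series are equal, so $a=2\ell$.
Finally, $a\leq m-\ell$ gives $3\ell\leq m$.
\end{proof}

Each such $\ell$ does occur. Recall that $\Delta$ and
$c_6=288q_2q_4-64q_2^3$ are fixed by $\eta_R$ (\cite{Slv}, Section III.1).
Put
\begin{equation}\label{csix}
\bar c_6:=c_6/8=q_2(x-8y)=q_2^3-9q_2y.
\end{equation}

\begin{defn}
For each integer $\ell\leq m/3$, let
\[
f_\ell:=\begin{cases}
q_2^{\,k-6\ell}\Delta^\ell,&3\nmid k,\\
\bar c_6^{\;k/3-2\ell}\Delta^\ell,&3\mid k.
\end{cases}
\]
\end{defn}

The exponents of $q_2$ and $\bar c_6$ are nonnegative, because
$k-6\ell=2(m-3\ell)+\epsilon$. In both cases $f_\ell\in I$: if $3\nmid k$,
then $A=\Z/(3)$, and $q_2$ is invariant modulo 3 by \eqref{rightunit}.

\begin{lem}\label{basis}
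The element $f_\ell$ runs from $z_{2\ell}$ to $z_{m-\ell}$, and its two end
coefficients are units. The $f_\ell$ form an $A$-basis of $I$.
\end{lem}

\begin{proof}
By \eqref{csix} and $q_2^2=x+y$, the element $f_\ell$ is the product of
$q_2^\epsilon x^{2\ell}y^\ell$ and $m-3\ell$ factors, each equal to $x+y$ or
$x-8y$. This proves the first claim, and with it the linear independence of
the $f_\ell$. Given $f\in I$ as in Lemma \ref{ends}, subtract a multiple of
$f_\ell$ to remove its $z_{2\ell}$ term. The result is zero or an invariant
with a shorter run, so the $f_\ell$ span $I$ by induction.
\end{proof}

\subsection{Proof of Proposition \ref{pmap}}

The element $f_0$ is defined exactly when $t\geq0$, and then
\begin{equation}\label{fzero}
f_0=q_2^k\quad\text{in }B_t\otimes A.
\end{equation}
This is immediate if $k=0$ or $3\nmid k$. Otherwise it follows from
$\bar c_6\equiv q_2^3\bmod9$ and \eqref{binomial} with $n=k/3$. Since $w$
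fixes $q_2$, we have $\bar p(f_0)=0$.

Now let $\ell\neq0$. For $i<m/2$, the coefficient of $e_i$ in
$\bar p(f_\ell)$ is the coefficient of $z_i$ in $f_\ell-wf_\ell$. By Lemma
\ref{basis}, $f_\ell$ begins with a unit multiple of $z_{2\ell}$, and
$wf_\ell$ begins with a unit multiple of $z_\ell$. Put
$n(\ell)=\min(\ell,2\ell)$. Since $\ell\neq2\ell$ and
$n(\ell)<3\ell/2\leq m/2$, we get
\[
\bar p(f_\ell)=(\text{unit})\cdot e_{n(\ell)}
+\bigl(\text{a combination of the $e_i$ with $n(\ell)<i<m/2$}\bigr).
\]
The integers $n(\ell)$ are distinct, and the indices $i$ are bounded above.
By descending induction on the index, replacing each $e_{n(\ell)}$ by
$\bar p(f_\ell)$ therefore gives another basis of $B^-\otimes A$. Hence
$\ker\bar p$ is $A\{f_0\}$ for $t\geq0$ and is zero for $t<0$, while
$\coker\bar p$ is free on
\begin{equation}\label{cokerbasis}
\{e_i:\ i<m/2,\ \ i\neq n(\ell)\text{ for all }0\neq\ell\leq m/3\}.
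\end{equation}
This set is infinite, because no $n(\ell)$ is both negative and odd. \qed

\medskip
The proof of Theorem \ref{main} is now complete.

\section{Comparison with Larson's computation}\label{compare}

Numbered references to \cite{Larson:ANSS} are to its arXiv version.

We begin with the 1-line. Let $t>0$, and let $d_{\Tot}$ be the total
differential. By \eqref{binomial} and \eqref{units}, the cochain
\[
\frac{d_{\Tot}(q_2^k)}{3k}=\frac1{3k}\Bigl((q_2+3r)^k-q_2^k,\
(\lambda^2-1)q_2^k,\ (\lambda-1)q_2^k\Bigr)
\in\Gamma_t\oplus B_t\oplus B_t
\]
is integral, and it is a cocycle. The isomorphism of Proposition
\ref{reduction} takes it to a unit multiple of $q_2^k$, so it generates
$E_2^{1,t}Q(2)$ by \eqref{fzero}. This is the same recipe that produces the
divided alpha family from powers of $v_1$ \cite{MRW}.

For $t=2$ the cocycle is $(r,q_2,-q_2)$, which lifts $\alpha=[r]$.
Proposition 7.1 of \cite{Larson:ANSS} also places $\alpha$ in bidegree
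$(1,2)$, although the main theorem there counts it in bidegree $(1,4)$. This
accounts for Remark \ref{corrections}(a). The summands in Remark
\ref{corrections}(b) appear as cokernels of the connecting map $\delta^1$ in
Propositions 5.3 and 5.4(b),(c) of \cite{Larson:ANSS}, but they are missing
from the final statement.

We turn to the modules left open in \cite{Larson:ANSS}.

\begin{prop}\label{unknowns}
Let $t=4m+2$, with $m\geq1$ and $m\equiv13\bmod27$. Then
$U^{1,t}\cong\Z/(3^{\nu_3(6m+3)})$, and $U^{2,t}$ is free over
$\Z/(3^{\nu_3(6m+3)})$ of rank $\lfloor(m-1)/2\rfloor-\lfloor m/3\rfloor$.
\end{prop}

\begin{proof}
Here $3\mid k$, so the $f_\ell$ lie in $\Ext^{0,t}$, and Lemma \ref{basis}
identifies $I$ with $\Ext^{0,t}\otimes A$. Also
$(\psi_d+1)B_t=B^+\oplus(\lambda-1)B^-$. Larson's map
\[
\delta^1:\Ext^{0,t}/(2^t-1)\to B_t/(\psi_d+1)B_t,
\]
induced by $-\phi$, is therefore $-\bar p$. By definition $U^{1,t}$ is its
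kernel, which is $A\{c_6^{t/6}\}$. The module $U^{2,t}$ is a complement in
its cokernel to the summand generated by $e_0,e_{-1},e_{-3},\ldots$ (see
Definition 10 and the proof of Proposition 5.4(e) in \cite{Larson:ANSS}).
The remaining elements of \eqref{cokerbasis} are the $e_i$ with $m/3<i<m/2$.
\end{proof}

The exceptional congruence class thus reflects only a choice of basis. The
monomial $c_4^{m-1}c_6$ used in \cite{Larson:ANSS} need not lie in the kernel
of $\delta^1$, whereas $c_6^{t/6}$ does.

\begin{expl}
Take $m=13$, so that $t=54$ and $A=\Z/(81)$. The generator of $U^{1,54}$ is
\[
c_6^9=c_6(c_4^3-1728\Delta)^4\equiv c_4^{12}c_6-27c_4^9c_6\Delta\pmod{81},
\]
which is the element found from an explicit matrix in Remark 2 of
\cite{Larson:ANSS}. The module $U^{2,54}$ is free over $\Z/(81)$ on $e_5$ and
$e_6$. In particular, the relation between these two generators recorded in
that remark does not hold.
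\end{expl}

\footnotesize
\begin{thebibliography}{10}

\bibitem{Bauer}
T.~Bauer.
Computation of the homotopy of the spectrum tmf.
In \emph{Groups, homotopy and configuration spaces},
Geom. Topol. Monogr. 13, pages 11--40, 2008.

\bibitem{Beh:Mod}
M.~Behrens.
A modular description of the $K(2)$-local sphere at the prime 3.
\emph{Topology}, 45(2):343--402, 2006.

\bibitem{Beh:Cong}
M.~Behrens.
Congruences between modular forms given by the divided $\beta$ family in
homotopy theory.
\emph{Geom. Topol.}, 13(1):319--357, 2009.

\bibitem{Behrens:Ormsby}
M.~Behrens and K.~Ormsby.
On the homotopy of $Q(3)$ and $Q(5)$ at the prime 2.
arXiv:1211.0076.

\bibitem{Del:Ell}
P.~Deligne.
Courbes elliptiques: formulaire d'apr\`es J.~Tate.
In \emph{Modular functions of one variable, IV},
Lecture Notes in Math. 476, pages 53--73. Springer, 1975.

\bibitem{GHMR}
P.~Goerss, H.-W.~Henn, M.~Mahowald, and C.~Rezk.
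A resolution of the $K(2)$-local sphere at the prime 3.
\emph{Ann. of Math. (2)}, 162(2):777--822, 2005.

\bibitem{Larson:ANSS}
D.~M.~Larson.
The Adams-Novikov $E_2$-term for Behrens' spectrum $Q(2)$ at the prime 3.
arXiv:1407.3423.

\bibitem{Larson:BKSS}
D.~M.~Larson.
On the Bousfield-Kan spectral sequence for $Q(2)_{(3)}$.
arXiv:1507.02650.

\bibitem{MRW}
H.~R.~Miller, D.~C.~Ravenel, and W.~S.~Wilson.
Periodic phenomena in the Adams-Novikov spectral sequence.
\emph{Ann. of Math. (2)}, 106(3):469--516, 1977.

\bibitem{Slv}
J.~H.~Silverman.
\emph{The arithmetic of elliptic curves}.
Graduate Texts in Math. 106. Springer, 1986.

\end{thebibliography}

\end{document}
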